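\documentclass[letterpaper]{article}

\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\uHH}{\underline{\mathrm{HH}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}\mathrm{om}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
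\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Hochschild-Kostant-Rosenberg theorem\\ in dimension $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    We give a short proof of the theorem of Antieau and Vezzosi that the
    Hochschild-Kostant-Rosenberg decomposition holds for smooth proper schemes
    of dimension at most $p$ in characteristic $p$. The top homology sheaf of
    the Hochschild complex splits off because the Koszul complex is self-dual,
    and the classical formula handles the other degrees. The argument needs no
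    dg categories, no Serre or Grothendieck duality, and no dimension count.
    It makes the splitting canonical and does not use properness.

    \paragraph{Mathematics Subject Classification 2020.} 14F10, 13D03, 16E40.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth scheme over a commutative ring $k$, and let $\uHH_X$ be its
complex of sheaves of Hochschild chains. The theorem of Hochschild, Kostant,
and Rosenberg~\cite{hkr} identifies the homology sheaves of $\uHH_X$ with the
sheaves $\Omega^t_{X/k}$ of differential forms. It therefore gives a spectral
sequence
\begin{equation}\label{eq:lg}
    \E_2^{s,t}=\Hrm^s(X,\Omega^t_{X/k})\Rightarrow\HH_{t-s}(X/k).
\end{equation}
In the terminology of Antieau and Vezzosi~\cite{av}, the {\bf weak HKR theorem}
for $X$ is the degeneration of~\eqref{eq:lg} at $\E_2$. The {\bf strong HKR
theorem} for $X$, which implies the weak one, is the existence of an
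isomorphism $\uHH_X\we\bigoplus_t\Omega^t_{X/k}[t]$ in the derived category of
$\Oscr_X$-modules.

Swan~\cite{swan} decomposed the Hochschild cohomology of smooth
quasi-projective varieties in characteristic zero, and
Yekutieli~\cite[Theorem~4.8]{yekutieli} proved the strong theorem in relative
dimension $d$ when $d!$ is a unit in $k$. Over a field of characteristic $p$,
this covers $\dim X<p$. Antieau and Vezzosi reached $\dim X=p$ for proper
$X$~\cite[Theorem~1.3 and Corollary~1.5]{av}.\footnote{Numbers refer to the
arXiv version of~\cite{av}. The published version treats smooth schemes that
admit a smooth compactification.} Some bound on the dimension is needed:
Antieau, Bhatt, and Mathew~\cite{abm} found smooth projective $2p$-folds for
which~\eqref{eq:lg} does not degenerate. Mundinger~\cite{mundinger} has since
studied the first differential that can be non-zero.

The proof in~\cite{av} is global. It shows that $\HH(X/k)$ is self-dual, using
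that Hochschild homology is a symmetric monoidal functor on dg categories and
that $\Perf_X$ is dualizable and equivalent to its opposite. Serre duality and
a count of dimensions in~\eqref{eq:lg} then give the weak theorem. Grothendieck
duality and a count in a second spectral sequence give the strong one. The
splitting is shown to exist, but no particular splitting is singled out.

\begin{question}
    Can the decomposition in dimension $p$ be constructed directly?
\end{question}

It can, and the construction works over any base ring.

\begin{theorem}\label{thm:main}
    Let $d\geq 1$, let $k$ be a commutative ring in which $(d-1)!$ is a unit,
    and let $X$ be a smooth $k$-scheme of relative dimension at most $d$. There
    is a canonical isomorphism
    $$\varphi=(\varphi_0,\ldots,\varphi_d)\colon\uHH_X\longrightarrow\bigoplus_{t=0}^d\Omega^t_{X/k}[t]$$
    in the derived category of $\Oscr_X$-modules. On homology sheaves it is
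    inverse to the classical HKR isomorphism.
\end{theorem}

For $t<d$ the map $\varphi_t$ is the usual one, with denominator $t!$. The
point is that $\varphi_d$ can be obtained with no denominator: dualize the
quotient map $\Oscr_{X\times X}\rightarrow\Oscr_\Delta$ and restrict to the
diagonal. Up to a shift and a line bundle, $\Oscr_\Delta$ is its own dual, so
the result is a map out of $\uHH_X$. Locally it is the projection of a complex
with zero differential onto its top term.

\begin{example}
    For $d=2$ there is no condition on $k$. Thus the strong HKR theorem holds
    for all smooth schemes of relative dimension $2$ over any ring.
\end{example}

The case $d=p$ contains both the theorem and the corollary of Antieau and
Vezzosi.

\begin{corollary}\label{cor:main}
    Let $X$ be a smooth scheme of dimension at most $p$, not necessarily
    proper, over a field $k$ of characteristic $p>0$. Both the strong and the
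    weak HKR theorem hold for $X$. For every $n$ there is a canonical and
    canonically split exact sequence
    \begin{equation}\label{eq:ses}
        0\rightarrow\Hrm^{p-n}(X,\Omega^p_{X/k})\rightarrow\HH_n(X/k)\rightarrow\bigoplus_{t=0}^{p-1}\Hrm^{t-n}(X,\Omega^t_{X/k})\rightarrow 0.
    \end{equation}
\end{corollary}

Section~\ref{sec:hochschild} fixes notation and states the three local facts
that the proof quotes. Section~\ref{sec:proofs} contains the proof. It ends
with an independent example showing that the strong HKR theorem can fail in
dimension $p+1$, even for projective varieties.

\begin{remark}\label{rem:credit}
    The splitting of the top homology sheaf is known in duality theory, and
    that is the closest earlier work. For a separated flat map $f$ of finite
    type between noetherian schemes, Alonso, Jerem\'ias, and Lipman construct a
    \emph{fundamental class} from the Hochschild complex to $f^!\Oscr$, and for
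    smooth $f$ they show that it is an isomorphism on top
    homology~\cite[Proposition~2.4.2]{ajl}. See also~\cite{lipman-neeman}
    and~\cite[Theorem~3.5]{neeman}. In characteristic zero,
    Markarian~\cite{markarian} relates a map of this kind to the Todd class.
    The computation of the dual of $\Oscr_\Delta$ by a Koszul complex is
    Grothendieck's fundamental local isomorphism~\cite[III.7]{hartshorne},
    which Verdier applied to the diagonal in~\cite{verdier}.

    This note adds two observations. The first is that such a splitting
    supplies the one map missing from the classical argument in dimension $p$;
    we have not found this in the literature. The second is that the splitting
    can be produced without the functor $f^!$, its base change theorem, or
    Verdier's isomorphism. We do not even have to identify in advance the line
    bundle in the fundamental local isomorphism. None of the results cited in
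    this remark is used below.
\end{remark}

Here ``canonical'' means that the construction involves no auxiliary choice,
such as coordinates, a covering, or a compactification. We make no claim that
$\varphi$ respects products, the circle action, or pullback along arbitrary
morphisms.

\paragraph{Acknowledgments.} The strategy of treating the degrees below $p$ by
the classical formula and the last degree by some form of duality is that
of~\cite{av}. Its authors also credit Bhargav Bhatt with the idea of using
duality, and they point to a precedent in the work of Deligne and
Illusie~\cite[Corollaire~2.3]{deligne-illusie}.

\section{Hochschild homology}\label{sec:hochschild}

Throughout, $k$ is a commutative ring and $X$ is a smooth $k$-scheme. Complexes
are indexed homologically, and $\Hscr_t$ denotes the $t$th homology sheaf. The
complex $\uHH_X$ has the sheaf $\Oscr_X^{\otimes_k(t+1)}$ in degree $t\geq 0$,
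with $\Oscr_X$ acting on the first factor, and its differential is
$$b(a_0\otimes\cdots\otimes a_t)=\sum_{i=0}^{t-1}(-1)^ia_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_t+(-1)^ta_ta_0\otimes a_1\otimes\cdots\otimes a_{t-1}.$$
Hochschild homology is the hypercohomology $\HH_n(X/k)=\Hrm^{-n}(X,\uHH_X)$,
and~\eqref{eq:lg} is the hypercohomology spectral sequence.

Let $Y$ be the largest open subscheme of $X\times_kX$ that contains the
diagonal as a closed subscheme; if $X$ is separated, then $Y=X\times_kX$. Write
$\Delta\colon X\rightarrow Y$ for the diagonal, $q\colon Y\rightarrow X$ for
the first projection, and $\Oscr_\Delta=\Delta_*\Oscr_X$. The pullback
$\Delta^*$ and the dual $(-)^\vee$ are always derived.

We quote three textbook facts.
\begin{enumerate}
    \item[(A)] \emph{The classical HKR theorem}
        (\cite{hkr}, \cite[Theorem~3.4.4]{loday}). For all $t\geq 0$,
        antisymmetrization defines an isomorphism
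        $$\varepsilon_t\colon\Omega^t_{X/k}\rightarrow\Hscr_t(\uHH_X),\qquad
        a_0\,da_1\cdots da_t\mapsto\sum_{\sigma\in S_t}\sgn(\sigma)\,a_0\otimes a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(t)}.$$
    \item[(B)] \emph{The diagonal is a regular immersion}
        (\cite[17.12.1]{ega}). If $X$ has constant relative dimension $d$,
        then near each point of the diagonal its ideal in $\Oscr_Y$ is
        generated by a regular sequence of length $d$.
    \item[(C)] \emph{The Koszul complex} (\cite[1.6.10 and
        1.6.14]{bruns-herzog}). Let $I$ be an ideal of a commutative ring $R$
        generated by a regular sequence of length $d$. The Koszul complex $K$
        of the sequence is a finite free resolution of $R/I$, in degrees
        $0,\ldots,d$, with $K_0=R$. Its differentials vanish modulo $I$, and
        $K^\vee[d]\iso K$.
\end{enumerate}

The following comparison is standard (compare~\cite{swan,yekutieli}), and its
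right side is the model for $\uHH_X$ given in~\cite{av}. We include the proof
because we use both models.

\begin{lemma}\label{lem:model}
    There is a canonical isomorphism $\uHH_X\we\Delta^*\Oscr_\Delta$.
\end{lemma}

\begin{proof}
    Consider the sheaves of rings $\Ascr=\Oscr_X\otimes_k\Oscr_X$ and
    $\Escr=\Delta^{-1}\Oscr_Y$ on $X$. Since $\Oscr_X$ is flat over $k$, the
    bar resolution $\Bscr$, with terms $\Oscr_X^{\otimes_k(t+2)}$, is a flat
    resolution of $\Oscr_X$ over $\Ascr$. On stalks, $\Ascr\rightarrow\Escr$ is
    the localization at the elements whose image under multiplication is a unit
    of $\Oscr_X$. So $\Escr\otimes_\Ascr\Bscr$ is a flat resolution of
    $\Oscr_X=\Delta^{-1}\Oscr_\Delta$ over $\Escr$, and $\Delta^*\Oscr_\Delta$
    is represented by
    $\Oscr_X\otimes_\Escr\Escr\otimes_\Ascr\Bscr=\Oscr_X\otimes_\Ascr\Bscr=\uHH_X$.
\end{proof}

\section{Proofs}\label{sec:proofs}

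For each $t$ we want a map $\uHH_X\rightarrow\Omega^t_{X/k}[t]$ that induces
$\varepsilon_t^{-1}$ on $\Hscr_t$. In low degrees it is given by a classical
formula~\cite[Section~1.3]{loday}.

\begin{lemma}\label{lem:low}
    If $t!$ is a unit in $k$, then
    $\varphi_t(a_0\otimes\cdots\otimes a_t)=\frac{1}{t!}\,a_0\,da_1\cdots da_t$
    defines an $\Oscr_X$-linear map of complexes
    $\varphi_t\colon\uHH_X\rightarrow\Omega^t_{X/k}[t]$ that induces
    $\varepsilon_t^{-1}$ on $\Hscr_t$.
\end{lemma}

\begin{proof}
    Put $\eta_i=a_0a_i\,da_1\cdots\widehat{da_i}\cdots da_{t+1}$. By the
    Leibniz rule,
    $$t!\,\varphi_t\bigl(b(a_0\otimes\cdots\otimes a_{t+1})\bigr)=\eta_1+\sum_{i=1}^t(-1)^i(\eta_i+\eta_{i+1})+(-1)^{t+1}\eta_{t+1}=0,$$
    so $\varphi_t$ is a map of complexes. It sends each of the $t!$ signed
    terms of $\varepsilon_t(a_0\,da_1\cdots da_t)$ to
    $\frac{1}{t!}\,a_0\,da_1\cdots da_t$.
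\end{proof}

In the top degree no hypothesis on $k$ is needed.

\begin{proposition}\label{prop:top}
    If $X$ has constant relative dimension $d$, then there is a canonical map
    $\varphi_d\colon\uHH_X\rightarrow\Omega^d_{X/k}[d]$ in the derived category
    of $\Oscr_X$-modules that induces $\varepsilon_d^{-1}$ on $\Hscr_d$.
\end{proposition}

\begin{proof}
    Dualize the quotient map $\Oscr_Y\rightarrow\Oscr_\Delta$, shift by $d$,
    and apply $\Delta^*$. This gives a globally defined map
    $$u\colon\Delta^*(\Oscr_\Delta^\vee[d])\rightarrow\Oscr_X[d].$$
    By (B) and (C), near a point of the diagonal the quotient map is
    represented by the inclusion $K_0\rightarrow K$ into a Koszul complex.
    Hence $u$ is locally the projection of $\Delta^*(K^\vee[d])$ onto its term
    of degree $d$. The differentials of this complex are zero, so $\Hscr_d(u)$
    is an isomorphism.

    We now identify the source of $u$. Since $K^\vee[d]\iso K$, the complex
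    $\Oscr_\Delta^\vee[d]$ is locally isomorphic to $\Oscr_\Delta$; off the
    diagonal both vanish. So it has only one homology sheaf, in degree $0$, and
    that sheaf is an invertible $\Oscr_\Delta$-module. In other words,
    $\Oscr_\Delta^\vee[d]\we\Delta_*\Lscr$ for the line bundle
    $\Lscr=\Delta^{-1}\Hscr_0(\Oscr_\Delta^\vee[d])$ on $X$. Because
    $q\Delta=\id_X$, we have $\Delta_*\Lscr\iso\Oscr_\Delta\otimes q^*\Lscr$,
    and Lemma~\ref{lem:model} gives
    \begin{equation}\label{eq:dual}
        \Delta^*(\Oscr_\Delta^\vee[d])\we\Delta^*\Oscr_\Delta\otimes\Delta^*q^*\Lscr\we\uHH_X\otimes\Lscr.
    \end{equation}

    Thus $v=u\otimes\Lscr^{-1}$ is a map $\uHH_X\rightarrow\Lscr^{-1}[d]$, and
    $\alpha=\Hscr_d(v)\circ\varepsilon_d\colon\Omega^d_{X/k}\rightarrow\Lscr^{-1}$
    is an isomorphism. Set $\varphi_d=\alpha^{-1}[d]\circ v$. The Koszul
    complexes served only to check properties of objects and maps already
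    defined, so $\varphi_d$ does not depend on them.
\end{proof}

The theorem and its corollary follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For $t<d$, take $\varphi_t$ from Lemma~\ref{lem:low}. Take $\varphi_d$ from
    Proposition~\ref{prop:top} on the open and closed part of $X$ of relative
    dimension $d$, and let it be zero on the rest, where $\Omega^d_{X/k}=0$.
    Then $\Hscr_t(\varphi)=\varepsilon_t^{-1}$ for $0\leq t\leq d$. By (A),
    neither side has homology in any other degree, so $\varphi$ is an
    isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
    Since $(p-1)!$ is a unit in $k$, Theorem~\ref{thm:main} applies with $d=p$.
    This proves the strong HKR theorem, and hence the weak one. On
    hypercohomology, $\varphi$ gives
    $$\HH_n(X/k)\iso\bigoplus_{t=0}^p\Hrm^{t-n}(X,\Omega^t_{X/k}),$$
    and separating the summand $t=p$ gives~\eqref{eq:ses} with its splitting.
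\end{proof}

\begin{remark}
    The sequence~\eqref{eq:ses} is the one in~\cite[Theorem~1.3]{av}. The
    surjection there is induced by the maps $t!\,\varphi_t$ for $t<p$, so it
    differs from ours only by these unit factors. The injection there is
    induced by the inclusion $\iota\colon\Omega^p_{X/k}[p]\rightarrow\uHH_X$ of
    the top homology sheaf. We have $\varphi_p\iota=\id$, as can be checked on
    $\Hscr_p$, and for $t<p$ the composite $\varphi_t\iota$ lies in
    $\Ext^{t-p}_X(\Omega^p_{X/k},\Omega^t_{X/k})=0$. So $\varphi\iota$ is the
    inclusion of the summand $t=p$.
\end{remark}

\begin{remark}
    Let $X$ have constant relative dimension $d$, with $k$ arbitrary. As
    $\Oscr_\Delta$ is perfect, the left side of~\eqref{eq:dual} is
    $\uHH_X^\vee[d]$. Tensoring with $\Lscr^{-1}\iso\Omega^d_{X/k}$ gives
    $$\RHom_X(\uHH_X,\Omega^d_{X/k}[d])\we\uHH_X.$$
    This is the isomorphism asked for in~\cite[Question~3.6]{av}. In the
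    separated noetherian case, such an isomorphism is already provided
    by~\cite[Theorem~4.8]{ajl}.
\end{remark}

We finish by using algebraic $K$-theory to show that the bound on the dimension
in Corollary~\ref{cor:main} cannot be raised. The variety $U$ below is
$(\mathbf{A}^{p+1}\smallsetminus 0)/\mu_p$, so the example is a variation on
the use of $B\mu_p$ in~\cite{abm}. Here, and only here, we use Keller's theorem
that the Hochschild homology of a quasi-compact separated scheme $Z$ over a
field $k$ is naturally that of the dg category
$\Perf_Z$~\cite[Section~5.2]{keller}. Through it we have the trace map
$\ch\colon\mathrm{K}_0(Z)\rightarrow\HH_0(Z/k)$, which sends a perfect complex
to the class of its identity map and commutes with $k$-linear dg functors.

\begin{proposition}\label{prop:sharp}
    Let $k$ be a field of characteristic $p>0$, let $P=\PP^p_k$, and let
    $f\colon U\rightarrow P$ be the complement of the zero section in the total
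    space of $\Oscr_P(p)$. The weak HKR theorem fails for the smooth
    $(p+1)$-fold $U$. The strong HKR theorem fails for the smooth projective
    $(p+1)$-fold $\overline{U}=\PP(\Oscr_P\oplus\Oscr_P(p))$.
\end{proposition}

\begin{proof}
    Over the standard charts of $P$, the bundle $U$ has invertible fiber
    coordinates $z_i$ whose ratios are $p$th powers. The forms $dz_i/z_i$
    therefore glue, and they split the sequence
    $$0\rightarrow f^*\Omega^1_{P/k}\rightarrow\Omega^1_{U/k}\rightarrow\Omega^1_{U/P}\rightarrow 0.$$
    So each $f^*\Omega^t_{P/k}\rightarrow\Omega^t_{U/k}$ is split injective.
    Also, $f$ is affine, and
    $\Oscr_P\rightarrow f_*\Oscr_U=\bigoplus_{m\in\mathbf{Z}}\Oscr_P(mp)$ is
    split injective. Hence $f^*$ is injective on the $\E_2$-pages
    of~\eqref{eq:lg}.

    Suppose that all differentials for $U$ vanish. By induction on the page, so
    do those for $P$. Then $f^*$ is injective on $\E_\infty$, and, the
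    filtrations being finite, $f^*\colon\HH_0(P/k)\rightarrow\HH_0(U/k)$ is
    injective. Now let $x=[\Oscr_P]-[\Oscr_P(-p)]\in\mathrm{K}_0(P)$. The
    functor $\mathrm{R}\Gamma\colon\Perf_P\rightarrow\Perf_k$ takes $\ch(x)$ to
    $\chi(\Oscr_P)-\chi(\Oscr_P(-p))=1-0$ in $\HH_0(k/k)=k$, so $\ch(x)\neq 0$.
    But $f^*\Oscr_P(-p)$ is trivial, so $f^*\ch(x)=\ch(f^*x)=0$. This is a
    contradiction.

    Finally, $U$ is open in $\overline{U}$, and a decomposition of
    $\uHH_{\overline{U}}$ would restrict to a decomposition of $\uHH_U$.
\end{proof}

The weak HKR theorem does hold for $\overline{U}$, since
$\Hrm^s(\overline{U},\Omega^t_{\overline{U}/k})=0$ for $s\neq t$ by the
projective bundle formula. So the weak theorem does not imply the strong one.
The example does not decide whether the weak theorem can fail for a smooth
\emph{proper} variety of dimension $p+1$.

\end{document}
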